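\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\inv}{^{-1}}

\title{Limits of isoperimetric discs without Plateau's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Creutz proved that the geodesic disc retracts with a given isoperimetric
constant and a given bound on the boundary length form a compact subset of
Gromov-Hausdorff space, and that each of them is a limit of discs whose
isoperimetric constant is larger by at most $(2\pi)\inv$. We give a direct
proof with the same constants. Sobolev maps, Plateau's problem and the
structure theory of minimal discs are replaced by an area bound for balls and
by winding numbers.
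\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
Gromov's criterion \cite{Gro81} shows that many classes of metric spaces are
precompact, but it does not tell what the limits look like. For geodesic discs
with a quadratic isoperimetric inequality and bounded boundary length the
limits were described by Creutz in \cite{Cre21}, after Petrunin and Stadler
had treated the $\mathrm{CAT}(0)$ case in \cite{PS19}. The statement involves
only lengths and Hausdorff measure. In this article we give a proof which
stays at this level.

A \textit{metric disc} is a metric space homeomorphic to the closed unit disc.
A metric space $Z$ is a \textit{disc retract} with $l(\partial Z)\leq L$ if
some curve $\gamma:S^1\to Z$ of length at most $L$ has a mapping cylinder
$Z_\gamma$ homeomorphic to the closed unit disc. Given an embedding of the
closed unit disc into $Z$, we call the image $U$ of the open disc a
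\textit{Jordan domain} and write $\partial U$ for the image of the circle. Let
$\D(L,C)$, respectively $\E(L,C)$, consist of the geodesic metric discs,
respectively geodesic disc retracts, $Z$ such that $l(\partial Z)\leq L$ and
\begin{equation}\label{iso}
\Hm^2(U)\leq C\cdot l(\partial U)^2
\end{equation}
for all Jordan domains $U\subset Z$.

\begin{Thm}[{\cite[theorem 1.1]{Cre21}}]\label{main}
For all $L,C\in(0,\infty)$ the class $\E(L,C)$ is compact in the
Gromov-Hausdorff topology, and
\[
\overline{\D(L,C)}\subset\E(L,C)\subset\overline{\D(L,C+(2\pi)\inv)}.
\]
\end{Thm}

The proof in \cite{Cre21} translates \eqref{iso} into a statement about
Sobolev fillings. It solves Plateau's problem in a given disc
\cite{LW17,LW20}, identifies the disc with the resulting intrinsic minimal
disc by means of \cite{PS19}, and then applies the structure theory of
\cite{LW18}. That the constant $C$ survives in the limit is a separate theorem
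\cite{Cre22}, again based on Plateau's problem. The recent and more general
stability theorem of Ikonen and Wenger \cite{IW26} also works with Sobolev
maps.

None of these results is used below. From \cite{Cre21} we keep two ideas: to
attach a flat collar to a disc retract, and to recognize the limit of the
collared discs as a disc by a topological theorem of Whyburn. What we need
about the collar is proved in section~\ref{cyl}. Apart from Whyburn's theorem
and textbook results, we quote only the facts listed in section~\ref{rem}.

\subsection{Byproducts}
The main difficulty is to pass \eqref{iso} to the limit without changing $C$.
For the weak limit $\mu$ of the area measures this is easy, so the task is to
show $\Hm^2\leq\mu$. A lower area bound for balls gives this up to a factor.
Hence the limit disc satisfies \eqref{iso} with some constant, and the
following two results remove the factor. Here a set is \textit{rectifiable} if
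countably many Lipschitz images of subsets of $\R^2$ cover it up to an
$\Hm^2$-null set.

\begin{Thm}\label{rect}
Every $W\in\D(L,C)$ is rectifiable.
\end{Thm}

\begin{Thm}\label{lsc}
Let $W_n,W\in\D(L,C)$ be subspaces of a compact metric space~$X$. If
$W_n\to W$ in Hausdorff distance and $\Hm^2|_{W_n}\to\mu$ weakly, then
$\Hm^2|_W\leq\mu$.
\end{Thm}

Theorem~\ref{rect} is known from the parametrizations in \cite{LW20}. Basso,
Marti and Wenger \cite{BMW23} prove rectifiability of linearly locally
contractible closed orientable manifolds of finite volume, using degree
theory, metric currents and a theorem of Bate. Our argument is short and needs
only a pair of distance functions, as in the proof of Besicovitch's
inequality. Theorem~\ref{lsc} is in the spirit of Ivanov's semicontinuity of
Riemannian volume \cite{Iva98}. Its proof localizes the projection argument of
Burago and Ivanov \cite{BI12} at density points; degrees at density points
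appear in \cite{BMW23} as well. An extension of \cite{BI12} to metric discs by
way of uniformization is given in \cite{IMV26}.

\subsection{Local versions}\label{locdef}
There is a variant of theorem~\ref{main} in \cite{Cre21} in which the total
area is bounded and only short curves are required to have small fillings. Our
proof gives this variant too when the hypothesis is read on Jordan domains,
see section~\ref{loc}.

\section{Isoperimetric discs}
\subsection{Reminder: Plane topology and Hausdorff measure}\label{rem}
Balls $B(x,r)$ are open, $|A|$ is the Lebesgue measure of $A\subset\R^2$, and
$S^1=\R/2\pi\mathbb{Z}$. A closed plane curve \textit{winds around} $y$ if it
avoids $y$ and has nonzero winding number with respect to~$y$. We use the same
letter for a curve and its image.

For topological purposes we identify a metric disc $W$ with the closed unit
disc in~$\R^2$. Its Jordan domains are then the bounded complementary
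components of its Jordan curves. The \textit{hull} $\hat K\subset W$ of a
compact set $K\subset W$ is the union of $K$ and the bounded components of
$\R^2\setminus K$. The set $\hat K\setminus K$ is open in the plane and so
misses $\partial W$. The following facts are classical, see
\cite[\S 61]{Kur68} and \cite[chapter VI]{Why42}.
\begin{itemize}
\item[(T1)] If $\Hm^1(K)<\infty$, then each point of $\hat K\setminus K$ lies
in a Jordan domain with boundary in $K$. (Some component of $K$ separates the
point from infinity. Having finite length it is locally connected, and so it
contains a separating Jordan curve.)
\item[(T2)] If $U_1,U_2$ are Jordan domains whose boundaries share at least
two points, then both lie in one Jordan domain with boundary in
$\partial U_1\cup\partial U_2$.
\item[(T3)] A closed curve is null-homotopic in every neighbourhood of its
hull.
\end{itemize}

From measure theory we need three facts about a compact metric space $X$ and a
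Borel set $A\subset X$.
\begin{itemize}
\item[(M1)] If $f:X\to\R$ is $1$-Lipschitz, then
$\int^*\Hm^1(A\cap f\inv(t))\,dt\leq 2\Hm^2(A)$, see \cite[2.10.25]{Fed69}.
\item[(M2)] If $\nu$ is a finite Borel measure and
$\limsup_{r\to0}\nu(B(x,r))/\pi r^2\geq t>0$ for all $x\in A$, then
$\nu(A)\geq t\,\Hm^2(A)$, see \cite[2.10.19]{Fed69}.
\item[(M3)] Let $A$ be rectifiable, $\Hm^2(A)<\infty$ and $\lambda>1$. Up to a
null set, $A$ is a countable disjoint union of compact sets $E$, each with a
map $\phi$ into a normed plane such that
\[
\lambda\inv d(x,x')\leq\|\phi(x)-\phi(x')\|\leq d(x,x')
\qquad\text{for }x,x'\in E.
\]
On a normed plane with unit ball $B$ one has $\Hm^2=\pi|\cdot|/|B|$. See
\cite{Kir94}. As $\lambda$ is arbitrary, the unit balls may be taken to be
polygons.
\end{itemize}

\subsection{Area and contractibility of balls}
First we extend \eqref{iso} from Jordan curves to compact sets.

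\begin{Lem}\label{hull}
Let $K$ be a compact subset of a metric disc. If \eqref{iso} holds for all
Jordan domains with boundary in $K$, then
$\Hm^2(\hat K)\leq C\cdot\Hm^1(K)^2$.
\end{Lem}
\begin{proof}
We may assume $\Hm^1(K)<\infty$, so that $\Hm^2(K)=0$. By (T1) a compact set
$A\subset\hat K\setminus K$ is covered by finitely many Jordan domains $U_i$
with boundary in~$K$. Take as few as possible. By (T2) any two of their
boundaries share at most one point. Hence $\sum l(\partial U_i)\leq\Hm^1(K)$
and $\Hm^2(A)\leq C\sum l(\partial U_i)^2\leq C\cdot\Hm^1(K)^2$. Now exhaust
$\hat K\setminus K$ by compact sets.
\end{proof}

Estimates of the next kind are proved for intrinsic minimal discs in
\cite{LW18}. The usual coarea argument gives them directly from \eqref{iso}.

\begin{Lem}\label{balls}
Let $W\in\D(L,C)$, $x\in W$, $r>0$ and $\Lambda:=1+12C$.
\begin{enumerate}
\item If $B(x,r)$ misses $\partial W$, then $\Hm^2(B(x,r))\geq r^2/(16C)$.
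\item $B(x,r)$ is contractible inside $B(x,\Lambda r)$.
\end{enumerate}
\end{Lem}
\begin{proof}
\textbf{(1)} Set $b(t):=\Hm^2(B(x,t))\leq\Hm^2(W)\leq CL^2$, and let $S_t$ be
the distance sphere of radius $t$ about $x$. For $0<t\leq r$ we have
$B(x,t)\subset\hat S_t\setminus S_t$. So $\Hm^1(S_t)>0$ by (T1), and hence
$b(t)>0$ by (M1). Lemma~\ref{hull} and (M1) give
\[
0<\beta(t):=\frac12\int_0^t\sqrt{b(s)/C}\,ds\leq b(t).
\]
Thus $(\sqrt\beta)'\geq 1/(4\sqrt C)$ almost everywhere, and
$b(r)\geq\beta(r)\geq r^2/(16C)$.

\textbf{(2)} Let $c$ be a closed curve and $z\in\hat c\setminus c$. The ball
$B(z,d(z,c))$ is connected and misses $c$, so it lies in $\hat c\setminus c$.
By (1) and lemma~\ref{hull} we get $d(z,c)\leq4C\cdot l(c)$. In view of (T3),
every loop in $B(x,r)$ of length at most $3r$ is therefore null-homotopic in
$B(x,\Lambda r)$. An arbitrary loop in $B(x,r)$ is homotopic within this ball
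to a fine geodesic polygon, and geodesics from $x$ to the vertices split the
polygon into such short loops. So all loops in $B(x,r)$ are null-homotopic in
$B(x,\Lambda r)$. This suffices, because the connected planar surface $B(x,r)$
has the homotopy type of a graph.
\end{proof}

\subsection{Rectifiability}
In this section $W\in\D(L,C)$, and $\R^2$ carries the maximum norm.

\begin{Lem}\label{pieces}
Let $F:W\to\R^2$ be $1$-Lipschitz and $c$ a closed curve in $W$. Let
$Q\subset\R^2$ be an open set such that $F\circ c$ winds around every point of
$Q$ and $F\inv(Q)$ has positive distance from $\partial W$. Then almost all of
$Q$ is covered by the image of a rectifiable subset of $W$.
\end{Lem}
\begin{proof}
For $m\in\mathbb N$ let $R_m$ be the set of points $z\in W$ such that $z$ is
the only preimage of $F(z)$ in $B(z,2/m)$ and
\[
F(B(z,m\rho))\supset B(F(z),\rho)\qquad\text{for all }\rho\leq m^{-2}.
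\]
Let $z,z'\in R_m$ with $0<d(z,z')<1/m$, and put $\rho:=d(z,z')/m$. The ball
$B(z,m\rho)$ lies in $B(z',2/m)\setminus\{z'\}$, so its image omits $F(z')$.
Hence $\|F(z)-F(z')\|\geq d(z,z')/m$. Thus $F$ is locally bi-Lipschitz on
$R_m$, and $\bigcup R_m$ is rectifiable.

By Lebesgue's differentiation theorem for the finite measure $F_*\Hm^2$,
almost every $y\in Q$ satisfies $\Hm^2(F\inv(B(y,2\rho)))=O(\rho^2)$ as
$\rho\to0$. We show that such a point $y$ lies in some $F(R_m)$. For small
$\rho$, each $\rho$-ball centred in $F\inv(B(y,\rho))$ lies in
$F\inv(B(y,2\rho))$ and has area at least $\rho^2/(16C)$. So there is $N$ such
that, for all small $\rho$, the set $F\inv(B(y,\rho))$ contains at most $N$
points of mutual distance at least~$2\rho$. It follows that $F\inv(y)$ is
finite. It also follows that for $z\in F\inv(y)$ the component $G(z,\rho)$ of
$z$ in $F\inv(B(y,\rho))$ lies in $B(z,2N\rho)$, since otherwise it would
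contain points at distances $0,2\rho,\dots,2N\rho$ from $z$. So it is enough
to find $z\in F\inv(y)$ with $F(G(z,\rho))=B(y,\rho)$ for all small $\rho$.

Suppose there is none. Then for each $z\in F\inv(y)$ there is an arbitrarily
small $\rho_z$ such that the image of the open set $G_z:=G(z,\rho_z)$ omits a
point $y_z\in B(y,\rho_z)$. We may assume that the closures of the $G_z$ are
disjoint from each other and from~$c$. On $G_z$ compose $F$ with the radial
projection from $y_z$ onto $\partial B(y,\rho_z)$. As $F$ already maps the
frontier of $G_z$ into $\partial B(y,\rho_z)$, the result is a continuous map
$W\to\R^2\setminus\{y\}$ which agrees with $F$ on $c$. But $W$ is simply
connected and $F\circ c$ winds around $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{rect}]
Since $\Hm^2(W)<\infty$, there is a rectifiable Borel set $R\subset W$ of
maximal measure. It contains every rectifiable subset up to a null set. Let
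$x\in W\setminus\partial W$. By (M1) the sphere $S_r$ about $x$ has finite
length for almost every $r<d(x,\partial W)/3$. We claim that for these $r$
\begin{equation}\label{dens}
\Hm^2(R\cap B(x,2r))\geq r^2/(32\Lambda^2).
\end{equation}
Then (M2) with $\nu=\Hm^2|_R$ shows that $W\setminus(R\cup\partial W)$ is a
null set. So is $\partial W$, and the theorem follows.

By (T1) there is a Jordan curve $\Gamma\subset S_r$ enclosing $x$. Let
$p,q\in\Gamma$ realize its diameter and set $\eta:=d(p,q)/4\leq r/2$. Every
null-homotopy of $\Gamma$ passes through~$x$, so lemma~\ref{balls}(2), applied
to balls about $p$, gives $r\leq4\Lambda\eta$. Choose geodesics $[x,p]$ and
$[x,q]$ and define
\[
F(z):=\big(d(z,[x,p]),\,d(z,[x,q])\big).
\]
If $z\in\Gamma$ and $w\in[x,p]$ satisfy $d(z,w)<\eta$, then $d(x,w)>r-\eta$
and hence $d(z,p)<2\eta$. The same holds for $q$. As $d(p,q)=4\eta$, the set
$F(\Gamma)$ misses $[0,\eta)^2$.

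Let $c$ be the closed curve made of $[x,p]$, an arc of $\Gamma$ and $[q,x]$.
Then $F\circ c$ leaves the origin along one axis, passes to the other axis
within $[0,\infty)^2\setminus[0,\eta)^2$, and returns along that axis. So it
winds around every point of $Q:=(0,\eta)^2$. Moreover
$F\inv(Q)\subset B(x,2r)$, and $F$ is $\sqrt2$-Lipschitz for the Euclidean
norm. Lemma~\ref{pieces} yields $\eta^2=|Q|\leq2\Hm^2(R\cap B(x,2r))$, which
implies \eqref{dens}.
\end{proof}

\section{Mapping cylinders}\label{cyl}
Inequality \eqref{iso} is invariant under scaling, so we may work with
$L=2\pi$.

\begin{Lem}\label{param}
If $Z$ is a disc retract with $l(\partial Z)\leq2\pi$, then $Z_\gamma$ is a
disc for some $1$-Lipschitz curve $\gamma:S^1\to Z$.
\end{Lem}
\begin{proof}
Let $Z_{\gamma_0}$ be a disc and $l(\gamma_0)\leq2\pi$. Write
$\gamma_0=\gamma\circ\tau$, where $\gamma$ has constant speed and
$\tau:\R\to\R$ is continuous and nondecreasing with
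$\tau(s+2\pi)=\tau(s)+2\pi$. The identity of $Z$ and the map
$(s,t)\mapsto((1-t)\tau(s)+ts,\,t)$ of $S^1\times[0,1]$ define a continuous
bijection $Z_{\gamma_0}\to Z_\gamma$. By compactness it is a homeomorphism.
\end{proof}

We recall the collar of \cite{Cre21}. Let $Z$ be a compact geodesic space,
$\gamma:S^1\to Z$ a $1$-Lipschitz curve and $0<h\leq1$. Glue the flat cylinder
$Y:=S^1\times[0,h]$ to $Z$ by $(s,0)\sim\gamma(s)$, and denote the result,
with the quotient semimetric $d$, by $Z_{\gamma,h}$. The retraction $P$ onto
$Z$ with $P(s,t)=\gamma(s)$ is $1$-Lipschitz on both pieces and hence on
$Z_{\gamma,h}$. So $Z$ is isometrically embedded, and for $p,q\in Y$ and
$z\in Z$
\begin{equation}\label{dist}
\begin{aligned}
d(p,z)&=\min_{s\in S^1}\big\{d_Y(p,(s,0))+d_Z(\gamma(s),z)\big\},\\
d(p,q)&=\min\Big\{d_Y(p,q),\ \min_{w\in Z}\{d(p,w)+d(w,q)\}\Big\}.
\end{aligned}
\end{equation}
Thus $d$ is a metric, and by compactness it induces the topology of the
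mapping cylinder. It is a length metric, hence geodesic, and off $Z$ it agrees
locally with~$d_Y$.

\begin{Lem}\label{collar}
If $Z\in\E(2\pi,C)$ and $\gamma$ is as in lemma~\ref{param}, then
$Z_{\gamma,h}\in\D(2\pi,C+(2\pi)\inv)$ for all $0<h\leq1$.
\end{Lem}
\begin{proof}
The space $W:=Z_{\gamma,h}$ is a geodesic disc whose boundary
$S^1\times\{h\}$ has length~$2\pi$. As $W\setminus Z$ is connected and
contains $\partial W$, every Jordan domain of $W$ with boundary in $Z$ lies in
$Z$. So by lemma~\ref{hull}
\begin{equation}\label{inner}
\Hm^2(\hat c)\leq C\cdot l(c)^2\qquad\text{for every closed curve $c$ in $Z$.}
\end{equation}

Let $U\subset W$ be a Jordan domain whose boundary $\Gamma$ has length
$\ell<\infty$. The vertical homotopy from $\Gamma$ to $P\circ\Gamma$ avoids
$Z\setminus P(\Gamma)$. So $P\circ\Gamma$ winds around every point of
$(U\cap Z)\setminus P(\Gamma)$, and its hull contains $U\cap Z$. By
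\eqref{inner} we get $\Hm^2(U\cap Z)\leq C\ell^2$.

It remains to show $\Hm^2(U\setminus Z)\leq\ell^2/(2\pi)$. If $\ell\geq2\pi$,
this holds because the whole collar has area at most $2\pi$. If $\ell<2\pi$,
some segment $\{s\}\times(0,h]$ misses~$\Gamma$. It ends on $\partial W$, so
it misses $U$ too. Cutting along it turns $U\setminus Z$ into a bounded open
subset of the Euclidean half-plane $\R\times(0,\infty)$ whose relative
boundary has length at most $\ell$. The claim is now Dido's isoperimetric
inequality for the half-plane.
\end{proof}

\section{Limits of discs}
\subsection{Semicontinuity of area}
The next lemma expresses area by projections to the Euclidean plane. It is due
in substance to Burago and Ivanov \cite[proposition~2.1 and section~3]{BI12},
and we include a condensed form of their proof.

\begin{Lem}\label{BI}
Let $V$ be a normed plane whose unit ball is a polygon. There are pairwise
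independent functionals $\xi_1,\dots,\xi_k\in V^*$ of norm one and weights
$p_i>0$ such that the quantity
\[
I(f,A):=\pi\sum_{i<j}p_ip_j\,|(f_i,f_j)(A)|
\]
has the following properties.
\begin{enumerate}
\item $I(\xi,A)=\Hm^2(A)$ for all Borel sets $A\subset V$.
\item $I(f,A)\leq\Hm^2(A)$ for all $W\in\D(L,C)$, all Borel sets $A\subset W$
and all $1$-Lipschitz functions $f_1,\dots,f_k:W\to\R$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $v\wedge w$ for the determinant of $v,w\in\R^2$. A sum of segments
$\sum[-v_i,v_i]$ has area $4\sum_{i<j}|v_i\wedge v_j|$.

\textbf{(1)} The unit ball $B$ of $V$ is such a sum with pairwise independent
$v_i$. The functional $v_i\wedge\cdot$ has norm $h_i=\sum_j|v_i\wedge v_j|$.
Set $\xi_i:=(v_i\wedge\cdot)/h_i$ and $p_i:=2h_i/|B|$. Then $\sum p_i=1$ and
\[
\sum_{i<j}p_ip_j|\det(\xi_i,\xi_j)|
=\frac4{|B|^2}\sum_{i<j}|v_i\wedge v_j|=\frac1{|B|}.
\]

\textbf{(2)} The quantity $I(f,A)$ is countably subadditive in $A$, vanishes
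on null sets and is homogeneous of degree two in $f$. By theorem~\ref{rect},
(M3) and McShane's extension theorem we may therefore replace $W$ by a normed
plane, say with unit ball $B'$. At almost every point $df_i=w_i\wedge\cdot$,
where $w_i\wedge v\leq1$ for $v\in B'$. The mixed area of $[-w_i,w_i]$ and
$B'$ is $2\max_{v\in B'}w_i\wedge v\leq2$. So the mixed area of
$T:=\sum p_i[-w_i,w_i]$ and $B'$ is at most $2$, and Minkowski's inequality
gives $|T|\cdot|B'|\leq4$. This says
\[
\sum_{i<j}p_ip_j|\det(df_i,df_j)|\leq\frac1{|B'|}.
\]
Integrate over $A$ and use the Euclidean area formula.
\end{proof}

\begin{proof}[Proof of theorem~\ref{lsc}]
By theorem~\ref{rect} it suffices to show $\Hm^2(E)\leq\lambda^2\mu(E)$ for a
compact set $E\subset W$ with a map $\phi:E\to V$ as in (M3), where $V$ has a
polygonal unit ball. Take $\xi_i$ and $p_i$ from lemma~\ref{BI} and extend
$\xi_i\circ\phi$ to $1$-Lipschitz functions $f_i$ on~$X$. Let $O\subset X$ be
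an open neighbourhood of $E$. We claim that for $i<j$ the map $F:=(f_i,f_j)$
satisfies
\begin{equation}\label{fatou}
|F(E)|\leq\liminf_{n\to\infty}|F(W_n\cap O)|.
\end{equation}
Granting this, lemma~\ref{BI} gives
\[
\lambda^{-2}\Hm^2(E)\leq\Hm^2(\phi(E))=I(f,E)
\leq\liminf_{n\to\infty}\Hm^2(W_n\cap O)\leq\mu(\overline O),
\]
and we conclude by shrinking $O$ to $E$.

Let $x\in E$ be such that $y:=F(x)$ is a Lebesgue density point of $F(E)$. By
Fatou's lemma, \eqref{fatou} follows once we show $y\in F(W_n\cap O)$ for all
large $n$. Fix an integer~$m$. If $\rho$ is small, then each of $m$ equally
spaced points on the Euclidean circle of radius $\rho$ about $y$ lies within
$\rho/m$ of the image of a point of $E$. For large $n$ move these $m$ points
of $E$ by less than $\rho/m$ into $W_n$, and join them cyclically by geodesics
of $W_n$ to a closed curve $c_n$. The map $F$ is Lipschitz on $X$ and
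bi-Lipschitz on $E$. So there is $M$, independent of $m$, $\rho$ and $n$, such
that the sides of $c_n$ have length at most $M\rho/m$, the curve $c_n$ lies in
$B(x,M\rho)$, and $F\circ c_n$ is uniformly $M\rho/m$-close to a simple
parametrization of the circle.

Choose $m>M$, and then $\rho$ so small that also
$B(x,3\Lambda M\rho)\subset O$. For large $n$ the curve $F\circ c_n$ winds
around $y$, while $c_n$ is null-homotopic in $W_n\cap O$ by
lemma~\ref{balls}(2). Hence $y\in F(W_n\cap O)$.
\end{proof}

\subsection{Proof of the main result}
We use the following special case of Whyburn's theorem on regular convergence
of $2$-cells.

\begin{Thm}[{\cite[(6.4)]{Why35}}]\label{why}
Let $W_n$ be metric discs in a compact metric space such that $W_n\to W$ and
$\partial W_n\to S$ in Hausdorff distance, where $W$ and $S$ are compact and
$S$ is not a point. Suppose there is $\Lambda\geq1$ such that in each of the
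spaces $W_n$ and $\partial W_n$ every ball of radius $r\leq1$ is contractible
inside the concentric ball of radius $\Lambda r$. Then $W$ is a metric disc
with boundary $S$.
\end{Thm}

\begin{proof}[Proof of theorem~\ref{main}]
Assume $L=2\pi$ and put $C':=C+(2\pi)\inv$. Since $Z_{\gamma,h}\to Z$ as
$h\to0$, lemma~\ref{collar} gives the second inclusion. Clearly
$\D(L,C)\subset\E(L,C)$. So it remains to show that every sequence
$Z_n\in\E(L,C)$ subconverges to an element of $\E(L,C)$. Choose $\gamma_n$ by
lemma~\ref{param} and set $W_n:=(Z_n)_{\gamma_n,1}\in\D(L,C')$.

\textbf{A limit exists and is a disc retract:} We have
$\Hm^2(W_n)\leq C'L^2$. By lemma~\ref{balls}(1), a ball of $W_n$ with centre
in $Z_n$ and radius $r\leq1$ has area at least $r^2/(16C')$. This bounds the
size of $2r$-separated subsets of $Z_n$ independently of $n$, and hence also
the diameters of these geodesic spaces. By the theorems of Gromov and
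Arzel\`a-Ascoli we may assume that, inside some compact space, $Z_n$ converges
to a compact geodesic space $Z$ and $\gamma_n$ converges uniformly to a
$1$-Lipschitz curve $\gamma$ in $Z$.

Let $W:=Z_{\gamma,1}$. Match nearby points of $Z_n$ and $Z$, and equal points
of the two copies of $S^1\times[0,1]$. By \eqref{dist} this gives
correspondences between $W_n$ and $W$ whose distortion tends to zero. So we
can place all spaces in a compact metric space $X$ such that $W_n\to W$,
$Z_n\to Z$ and $\partial W_n\to S^1\times\{1\}$ in Hausdorff distance. By
\eqref{dist} the balls of radius at most $1$ in $\partial W_n$ are arcs. So
lemma~\ref{balls}(2) and theorem~\ref{why} show that $W$ is a disc with
boundary $S^1\times\{1\}$. Thus $Z$ is a disc retract and
$l(\partial Z)\leq L$. After passing to a further subsequence, $\Hm^2|_{W_n}$
converges weakly to a finite measure $\mu$ on $X$.

\textbf{The isoperimetric inequality holds for $\mu$:} Let $U\subset W$ be a
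Jordan domain bounded by a curve $c$ of finite length. We claim that
\begin{equation}\label{mu}
\mu(U)\leq C'\cdot l(c)^2,\qquad\text{and}\qquad
\mu(U)\leq C\cdot l(c)^2\ \text{ if }c\subset Z.
\end{equation}
Choose geodesic polygons $c_n$ in $W_n$ with vertices close to those of a
subdivision of~$c$. If the subdivision is refined slowly enough, then
$c_n\to c$ uniformly and $\limsup l(c_n)\leq l(c)$. If $c\subset Z$, take
$c_n\subset Z_n$. Let $\hat c_n$ be the hull in $W_n$.

By Tietze's theorem an embedding of $W$ into the plane extends to a continuous
map $\Phi:X\to\R^2$. Let $x\in U$. Then $\Phi\circ c$ winds around $\Phi(x)$,
and so does $\Phi\circ c_n$ for large $n$. By (T3) there are $x_n\in\hat c_n$
with $\Phi(x_n)=\Phi(x)$. All accumulation points of $(x_n)$ lie in $W$, where
$\Phi$ is injective, so $x_n\to x$. Put $\rho:=d(x,c)/3$. For large $n$ the
ball of radius $2\rho$ about $x_n$ in $W_n$ misses $c_n$. It is connected, so
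it lies in $\hat c_n$, and hence $W_n\cap B(x,\rho)\subset\hat c_n$.

Thus each compact set $A\subset U$ has an open neighbourhood $O\subset X$ with
$W_n\cap O\subset\hat c_n$ for large $n$. Consequently
$\mu(A)\leq\mu(O)\leq\liminf\Hm^2(\hat c_n)$. Now lemma~\ref{hull} and
\eqref{inner} give \eqref{mu}.

\textbf{The isoperimetric inequality holds for $\Hm^2$:} Passing to the limit
in lemma~\ref{balls}(1) we get $\mu(B(x,2r))\geq r^2/(16C')$ for
$x\in W\setminus\partial W$ and small $r$. By (M2) it follows that
$\Hm^2\leq64\pi C'\mu$ on $W\setminus\partial W$. So the first inequality in
\eqref{mu} shows that $W\in\D(L,C'')$ for some $C''\geq C'$. Now
theorem~\ref{lsc} applies and gives $\Hm^2|_W\leq\mu$. By the second
inequality in \eqref{mu} we conclude that $Z\in\E(L,C)$.
\end{proof}

\subsection{The local case}\label{loc}
Define $\D(L,A,C,l_0)$ and $\E(L,A,C,l_0)$ by requiring \eqref{iso} only if
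$l(\partial U)<l_0$, and in addition $\Hm^2(Z)\leq A$.

\begin{Thm}
Let $L,A,C\in(0,\infty)$ and $l_0\in(0,\infty]$. Then $\E(L,A,C,l_0)$ is
compact, and it lies in the closure of $\D(L,A',C+(2\pi)\inv,l_0)$ for every
$A'>A$.
\end{Thm}
\begin{proof}
Scale to $L=2\pi$. The class is contained in $\E(L,\max\{C,A/l_0^2\})$, so the
construction of the limit and the inequality $\Hm^2|_W\leq\mu$ remain valid.
By lemma~\ref{hull}, inequality \eqref{inner} holds with the constant $C$ for
curves shorter than $l_0$. For Jordan domains with boundary shorter than $l_0$
this is all that was used in lemma~\ref{collar} and in the second inequality
of \eqref{mu}. The area bounds follow from
$\Hm^2(Z_{\gamma,h})=\Hm^2(Z)+2\pi h$ and $\Hm^2(W)\leq\mu(X)\leq A+2\pi$.
\end{proof}

\end{document}
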